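\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Higgs Inflation: Caustics in the Particle Factory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the spectrum of scalar particles produced gravitationally by the oscillating condensate after Higgs inflation, at leading order in the inverse nonminimal coupling $1/\xi$. The two sharp peaks recently found numerically belong to an infinite series of caustics with Airy line shapes. For a light spectator of mass $m$ they lie at $k_j\simeq2.22\,\xi^{2/3}a_eH_e\,(j-0.48\,m/H_e)$, which matches the published benchmark to about one percent with no fitted parameter. Their height grows as $\xi^{4/3}$, faster than the linear law inferred numerically. We also obtain the continuum and the total number. For nonconformal coupling the total grows as $\xi\ln\xi$. For a heavy conformally coupled field it is independent of the mass and exceeds the first-spike result by a factor of about $\xi H_e/m$. We give both coefficients in closed form and apply them to dark matter.
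\end{abstract}

\section{Introduction}
\label{sec:intro}

A scalar field with a quartic potential and a large coupling $\xi\phi^2R$ to gravity is one of the most economical models of inflation~\cite{Salopek,Bezrukov}. We call it Higgs inflation whether or not $\phi$ belongs to the Standard Model. After inflation the condensate redshifts first like matter and later like radiation~\cite{BGS,GFR,DeCross}. During the first stage the curvature has a narrow spike at each zero of $\phi$~\cite{Ema}.

This background creates particles of any field that is not Weyl invariant, a process known as cosmological gravitational particle production (CGPP; see Ref.~\cite{KolbLong} for a review). Ema et al.~\cite{Ema} and Babichev et al.~\cite{Babichev} computed the production by the first spike. Chowdhury, Jenks, Kolb and McDonough~\cite{CJKM} then integrated the mode equation numerically through many oscillations. They discovered a sharp peak at $k\simeq2\xi^{2/3}a_eH_e$ and another at twice that wavenumber, where $e$ labels the end of inflation. They reported heights proportional to $\xi$, connected the position to the late-time inflaton frequency, and suggested a narrow resonance as the cause. Later work has treated multifield and $R^2$-Higgs backgrounds~\cite{KVW,Samanta} and single sharp transitions~\cite{Ito}. To our knowledge, the peaks and the total yield of Higgs inflation have not been derived.

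In this work we derive them. The tools are established ones: the adiabatic invariant of the inflaton, applied to CGPP by Basso and Chung~\cite{BassoChung}, and the description of production by resonances with harmonics of the background~\cite{EmaOsc,CKL,Kaneta,BCKL,WXZ}. The new element is that here the resonant wavenumber of a massive particle rises, turns around, and falls. Particles accumulate at the turning point, as light does at a rainbow.

This gives the position, shape and height of every peak, for any spectator mass and curvature coupling. The height scales as $\xi^{4/3}$ and the relative width as $\xi^{-2/3}$, while the linear law belongs to the continuum. The same calculation contains the spikes. We find that their contributions accumulate, so that the total is parametrically larger than the first-spike result.

Our setting is that of Ref.~\cite{CJKM}: a free spectator on a homogeneous tree-level background. The results are leading terms of an asymptotic expansion at large $\xi$, with the orders of the neglected terms estimated. We have performed no numerical integration.

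Section~\ref{sec:bg} solves the background and Sec.~\ref{sec:cgpp} reduces CGPP to a sum of oscillatory integrals. We obtain the spectrum in Sec.~\ref{sec:spec} and the relic abundance in Sec.~\ref{sec:relics}. Section~\ref{sec:disc} discusses the limits of the calculation.

\section{The Higgs Inflation Background}
\label{sec:bg}

With $M_{\rm Pl}=1$ and mostly-minus signature, the Jordan-frame Lagrangian is
\begin{equation}
\mathcal L=-\tfrac12FR+\tfrac12(\partial\phi)^2-\tfrac14\lambda\phi^4,\qquad F=1+\xi\phi^2 .
\end{equation}
Let $a$ be the Jordan-frame scale factor and $b=a\sqrt F$ the Einstein-frame one. Primes refer to conformal time $\eta$ and dots to Einstein time, $dt=b\,d\eta$. We write $H=\dot b/b$ and $N=\ln b$. As in Ref.~\cite{CJKM}, $a_e$ and $H_e$ are \emph{Jordan-frame} values at the moment when the Jordan-frame slow-roll parameter equals one.

Define
\begin{equation}
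s=\xi(1+6\xi)\phi^2,\qquad M^2=\frac{2\lambda}{\xi(1+6\xi)}\simeq\frac{\lambda}{3\xi^2}.
\end{equation}
The Einstein-frame kinetic and potential energies are $T=(1+s)\dot\phi^2/2F^2$ and $\lambda\phi^4/4F^2$~\cite{Ema}. The exact equations are therefore
\begin{equation}
3H^2=\rho=\frac{(1+1/s)\,\dot s^2+M^2s^2}{8\xi(1+6\xi)F^2},\qquad \dot\rho=-6HT .
\label{eq:rho}
\end{equation}

Let $S$ be the oscillation amplitude of $s$. It is of order $\xi$ when inflation ends. Once $S\ll\xi$ we have $F\simeq1$, and over one oscillation
\begin{equation}
\dot s^2=M^2\,\frac{s\,(S^2-s^2)}{1+s},\qquad H=\frac{MS}{12\xi}.
\label{eq:orbit}
\end{equation}
The orbit is independent of $\xi$, and the expansion is slow by a factor $1/\xi$. Put $x=s/S$ and
\begin{equation}
P(S)=\int_0^1\!dx\sqrt{\frac{1+Sx}{x(1-x^2)}},\qquad
Q(S)=\int_0^1\!dx\sqrt{\frac{(1+Sx)(1-x^2)}{x}}.
\end{equation}
The time average $\langle\cdot\rangle$ is the average over $x$ weighted by the integrand of $P$, so $Q/P=\langle1-x^2\rangle$. The angular frequency of $\phi$ and its action variable are
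\begin{equation}
\omega=\frac{\pi M\sqrt S}{2P},\qquad J=\frac{2\langle T\rangle}{\omega}=\frac{MS^{3/2}Q}{12\pi\xi^2}.
\label{eq:omJ}
\end{equation}
Writing $S^{3/2}Q$ as an integral over $s$ shows that $d(S^{3/2}Q)/dS=\sqrt S\,P$, which is the relation $d\rho=\omega\,dJ$. The averaged form of Eq.~\eqref{eq:rho} is then $\dot J=-3HJ$, so
\begin{equation}
k_0^3\equiv M^2b^3J
\end{equation}
is conserved. It follows that
\begin{equation}
b=\frac{\xi^{2/3}k_0}{M\sqrt S}\left(\frac{12\pi}{Q}\right)^{1/3},\qquad \frac{dN}{d\ln S}=-\frac{P}{3Q}.
\label{eq:b}
\end{equation}
The constant $k_0$ is the only information needed from inflation. In App.~\ref{app:match} we find
\begin{equation}
H_e\simeq0.387\,M,\qquad k_0\simeq1.33\,a_eH_e ,
\label{eq:match}
\end{equation}
with an uncertainty below $2\%$ as $\xi\to\infty$.

For $S\gg1$ we have $P\simeq2Q\simeq\pi\sqrt S/2$, so $\omega\simeq M$ and $b^3\simeq48\xi^2k_0^3/(M^3S^2)$. This is the matter-like stage. For $S\ll1$ the integrals are beta functions. With
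\begin{equation}
\varpi=\tfrac12B(\tfrac14,\tfrac12)=2.6221,\qquad c=\pi/\varpi^2=0.45695,
\end{equation}
they give $P\simeq\varpi(1+\frac12cS)$, $Q\simeq\frac23\varpi(1+\frac3{10}cS)$ and $\omega^2\simeq\frac\pi4cM^2S$. The comoving frequency saturates:
\begin{equation}
b\omega\simeq k_*\left(1-\tfrac35cS\right),\qquad
k_*=\left(\tfrac32\pi c\,\xi\right)^{2/3}k_0\simeq2.22\,\xi^{2/3}a_eH_e .
\label{eq:kstar}
\end{equation}
This is the $\xi^{2/3}$ law of Ref.~\cite{CJKM}, now with its coefficient.

We need one global property of the orbit. Equations~\eqref{eq:omJ} and \eqref{eq:b} give
\begin{equation}
\gamma(S)\equiv\frac{d\ln(b\omega)}{dN}=1-\frac32\,\langle1-x^2\rangle\left\langle\frac1{1+Sx}\right\rangle .
\label{eq:gamma}
\end{equation}
For any function $h(x,S)$, differentiating the weight gives
\begin{equation}
\frac{d\langle h\rangle}{dS}=\langle\partial_Sh\rangle+{\rm Cov}\!\left(h,\frac{x}{2(1+Sx)}\right).
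\end{equation}
A decreasing and an increasing function of $x$ have negative covariance. Both averages in Eq.~\eqref{eq:gamma} therefore have negative derivative, and $d\gamma/dS>0$. The limits are $\gamma\simeq\frac65cS$ at small $S$ and $\gamma\to1$ at large $S$. Also $d\omega/dS>0$, because $P/\sqrt S$ decreases. Hence
\begin{equation}
\omega^2\gamma\ \text{ increases from $0$ to $M^2$, with positive derivative, on }\ 0<S<\infty .
\label{eq:mono}
\end{equation}

\section{Gravitational Particle Production from an Oscillating Background}
\label{sec:cgpp}

Consider a real spectator with Jordan-frame mass $m$ and curvature coupling $\bar\xi$. We set
\begin{equation}
\mu=m/M\simeq0.387\,m/H_e,\qquad \zeta=1-6\bar\xi ,
\end{equation}
so that $\zeta=0$ is conformal coupling and $\zeta=1$ is minimal coupling. The rescaled modes obey~\cite{KolbLong}
\begin{equation}
\chi_k''+\left(k^2+a^2m^2-\zeta\,\frac{a''}{a}\right)\chi_k=0
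\label{eq:mode}
\end{equation}
with Bunch--Davies initial data. The late-time Bogoliubov coefficient $\beta_k$ defines the spectrum and the total number,
\begin{equation}
a^3n_k=\frac{k^3}{2\pi^2}|\beta_k|^2,\qquad a^3n=\int a^3n_k\,d\ln k .
\end{equation}
We study $k\gg a_eH_e$ and take $\xi$ large at fixed $\mu$ and $\zeta$. The familiar population at $k\lesssim a_eH_e$ is additional to what we compute.

Write $a=be^{-\psi}$, where $\psi=\frac12\ln F\simeq Hx/M$. Then
\begin{equation}
a''/a=b^2\left(-\ddot\psi+\dot H+2H^2-3H\dot\psi+\dot\psi^2\right).
\end{equation}
At fixed $S$ the first term in parentheses is of order $1/\xi$ and the others are of order $1/\xi^2$. The squared frequency in Eq.~\eqref{eq:mode} is thus $b^2E^2+\delta$, with
\begin{equation}
E=\sqrt{k^2/b^2+m^2},\qquad \delta\simeq-b^2\left(2m^2\psi-\zeta\ddot\psi\right).
\label{eq:delta}
\end{equation}
To first order in $\delta$, and up to an overall phase,
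\begin{equation}
\beta_k=\int d\eta\,\frac{\delta}{2bE}\,e^{-2i\int E\,dt}.
\label{eq:born}
\end{equation}
Although the perturbation acts for $O(\xi)$ oscillations, first order suffices, as we show in App.~\ref{app:err}.

Now expand $x=\sum_jx_j(S)\,e^{2ij\theta}$, where $\dot\theta=\omega$ and $\theta=0$ at a turning point. The coefficients $x_j=\langle x\cos2j\theta\rangle$ are quadratures over the orbit~\eqref{eq:orbit}. Only $j\ge1$ can resonate, and these terms give
\begin{equation}
\beta_k=\sum_{j\ge1}\int dN\,\frac{(m^2+2\zeta j^2\omega^2)\,x_j}{ME}\,e^{i\Psi_j},\qquad
\frac{d\Psi_j}{dN}=\frac{2(j\omega-E)}{H}.
\label{eq:master}
\end{equation}
At fixed $k/k_*$ the amplitude is a $\xi$-independent function of $S$, and the phase is $\xi$ times another such function. Large $\xi$ is therefore the stationary-phase limit.

\section{The Particle Spectrum in Higgs Inflation}
\label{sec:spec}

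Our main result is the following. For each integer $j>\mu>0$, the equation
\begin{equation}
j^2\omega^2\gamma=m^2
\label{eq:fold}
\end{equation}
has exactly one solution $S=S_j$. Near the wavenumber $k_j=jb\omega\sqrt{1-\gamma}$, the spectrum at leading order is
\begin{equation}
\boxed{\ a^3n_k=2k_j^3\,C_j^2\,\Lambda_j^{-2/3}\Ai^2(z),\qquad z=\Lambda_j^{2/3}\,\frac{k^2-k_j^2}{\sigma\,b^2m^2}\ }
\label{eq:airy}
\end{equation}
where all background quantities are evaluated at $S_j$, and
\begin{equation}
C_j=\frac{(m^2+2\zeta j^2\omega^2)\,x_j}{j\omega M},\qquad
\sigma=-\frac{d\ln(\omega^2\gamma)}{dN},\qquad
\Lambda_j=\frac{\sigma m^2}{j\omega H}.
\label{eq:defs}
\end{equation}

To derive it, note that the phase in Eq.~\eqref{eq:master} is stationary when $k^2=\mathcal K_j^2$, where
\begin{equation}
\mathcal K_j^2=b^2(j^2\omega^2-m^2),\qquad \frac{d\mathcal K_j^2}{dN}=2b^2(j^2\omega^2\gamma-m^2).
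\label{eq:K}
\end{equation}
In the matter-like stage $\mathcal K_j$ grows in proportion to $b$. Later $b\omega$ saturates while $bm$ keeps growing, so $\mathcal K_j^2$ falls through zero. By Eq.~\eqref{eq:mono} there is exactly one maximum in between, given by Eq.~\eqref{eq:fold}, and $\sigma>0$ there. The maximum value is $k_j^2$. A mode with $k<k_j$ meets the $j$th resonance twice, and a mode with $k>k_j$ never meets it.

Let $u$ be the number of e-folds from the maximum. Then $\mathcal K_j^2\simeq k_j^2-\sigma b^2m^2u^2$, and
\begin{equation}
\frac{d\Psi_j}{dN}\simeq\frac{\mathcal K_j^2-k^2}{j\omega Hb^2}=-\Lambda_j^{1/3}z-\Lambda_ju^2 .
\end{equation}
Since $\Lambda_j\propto\xi$, the integral is concentrated in a short interval $|u|\sim\Lambda_j^{-1/3}$, where the amplitude equals $C_j$. This is the standard coalescence of two stationary points~\cite{CFU}:
\begin{equation}
|\beta_k|=\left|C_j\int du\,e^{-i(\Lambda_j^{1/3}zu+\Lambda_ju^3/3)}\right|=2\pi\Lambda_j^{-1/3}\,|C_j\Ai(z)| .
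\label{eq:betapeak}
\end{equation}
Equation~\eqref{eq:airy} follows. The other harmonics add an amplitude of typical size $\xi^{-1/2}$, and at most of order $\xi^{-2/5}$ (App.~\ref{app:err}). At moderate $\xi$ they can interfere appreciably with the peak.

The scalings can now be read off. The quantities $S_j$, $C_j$ and $\sigma$ do not depend on $\xi$, while $k_j^3\propto\xi^2$. Therefore
\begin{equation}
a^3n_k\big|_{\rm peak}\propto\xi^{4/3},\qquad \Delta k/k_j\propto\xi^{-2/3},\qquad |\beta_k|^2_{\rm peak}\propto\xi^{-2/3}.
\end{equation}
The occupation of each mode decreases with $\xi$, so Bose enhancement plays no role in the peaks.

For a light spectator, $\xi^{-2}\ll\mu\ll1$, everything is explicit. Put $c_1=\sqrt{24/5\pi}=1.236$. The small-$S$ formulas of Sec.~\ref{sec:bg} solve Eq.~\eqref{eq:fold} with
\begin{equation}
\gamma=\tfrac65cS_j=\frac{c_1\mu}{j},\qquad \frac{j^2\omega^2}{M^2}=\frac{j\mu}{c_1},\qquad \sigma=4,\qquad
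\Lambda_j=\frac{288c}{5\sqrt{c_1}}\,\xi\sqrt{j\mu}=23.7\,\xi\sqrt{j\mu}.
\end{equation}
The caustics lie at
\begin{equation}
k_j=k_*\left[\,j-c_1\mu+O(\mu^2)\right].
\label{eq:kj}
\end{equation}
In this regime $x_j=2\pi cj/\sinh j\pi$ (App.~\ref{app:fourier}). The maximum of $\Ai^2$ is $0.2869$, at $z=-1.019$, so the heights are
\begin{equation}
a^3n_k\big|_{{\rm peak}\ j}\simeq\xi^{4/3}k_0^3\,\frac{\sinh^2\pi}{\sinh^2j\pi}\times
\begin{cases}
0.0247\,\mu^{8/3}j^{11/3}, & \zeta=0,\\[2pt]
0.0645\,\zeta^2\mu^{2/3}j^{17/3}, & |\zeta|\gg\mu .
\end{cases}
\label{eq:heights}
\end{equation}
The second peak has $2.4\%$ of the height of the first for conformal coupling, and $9.5\%$ otherwise. The higher ones fall off exponentially.

We can test these formulas on the benchmark of Ref.~\cite{CJKM}, which has $\xi=100$, $m=0.1H_e$ and $\zeta=0$. Here $\mu=0.0387$ and $\Lambda_1\simeq470$.
\begin{enumerate}
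\item Equation~\eqref{eq:kj} gives $k_1\simeq45.5\,a_eH_e$, with the maximum $0.08\,a_eH_e$ lower. The numerical peak is at $45.8\,a_eH_e$. Without the mass shift the prediction would be $47.8\,a_eH_e$.
\item One unit of $z$ corresponds to $\Delta k\simeq0.076\,a_eH_e$. A mode $0.2\,a_eH_e$ above the maximum has $z\simeq1.6$, where $\Ai^2$ is about $70$ times smaller. This accounts for the steep drop observed between $k=45.8\,a_eH_e$ and $46\,a_eH_e$.
\item The caustic forms at $b\simeq100\,a_e$. The interval $|u|<2\Lambda_1^{-1/3}$ runs from about $80\,a_e$ to $130\,a_e$. The fastest numerical growth is reported near $80\,a_e$, at the start of this interval.
\end{enumerate}

Two further predictions distinguish this mechanism. First, a massless spectator has no sharp peaks, because $\mathcal K_j=jb\omega$ is then monotonic. Second, at $S=1$ Eq.~\eqref{eq:orbit} reduces to $\dot s^2=M^2s(1-s)$. Its solution $s=\cos^2(Mt/2)$ has $x_j=0$ for all $j\ge2$, with $\omega=M/2$ and $\gamma=1-15/(16\sqrt2)$. For $j\geq2$ the $j$th peak therefore vanishes at leading order when $m=0.290\,jM$. For the second peak this happens at $m\simeq1.5H_e$.

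We turn to the continuum. Away from the caustics, each stationary point contributes $2\pi C_j^2/|d^2\Psi_j/dN^2|$ to $|\beta_k|^2$. The cross terms are rapid fringes in $k$~\cite{BCKL}. Averaging over them gives
\begin{equation}
\overline{|\beta_k|^2}=\sum_j\ \sum_{S:\ \mathcal K_j(S)=k}\frac{\pi j\omega H\,C_j^2}{|j^2\omega^2\gamma-m^2|},
\label{eq:cont}
\end{equation}
with $C_j$ now evaluated at each root. Since $H\propto1/\xi$, the averaged $a^3n_k/(\xi k_0^3)$ depends only on $k/k_*$, $\mu$ and $\zeta$. This explains why the spectra of Ref.~\cite{CJKM} line up when $k$ is divided by $\xi^{2/3}$ and $n_k$ by $\xi$. The limiting curve has an integrable singularity $(k_j-k)^{-1/2}$ at each caustic, which Eq.~\eqref{eq:airy} resolves.

For $k\gg k_*$ the sum is dominated by high harmonics in the matter-like stage, that is, by the spikes. For $j,S\gg1$ we show in App.~\ref{app:fourier} that
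\begin{equation}
|x_j|=\frac{f(j/S)}{2\pi j^2},\qquad f(\nu)=-\nu\,e^{-\pi\nu/2}K'_{i\nu}(\nu),\qquad \int_0^\infty f^2\,d\nu=\frac{\pi}{15}.
\label{eq:f}
\end{equation}
Here $K'_{i\nu}$ is the derivative of the modified Bessel function with respect to its argument. The form factor has $f(0)=1$ and decays exponentially. With $\nu=j/S$, the resonance condition $k\simeq jbM$ becomes $k^3=48\xi^2k_0^3\,j\nu^2$. Replacing the sum over $j$ in Eq.~\eqref{eq:cont} by an integral over $\nu$ gives
\begin{equation}
\overline{a^3n_k}=\frac{4\xi k_0^3}{\pi^3}\int_0^\infty\!d\nu\,f^2(\nu)\left[\zeta+\frac{\mu^2}{2}\left(\frac{48\xi^2k_0^3\nu^2}{k^3}\right)^2\right]^2,\qquad k_*\ll k\ll\xi k_0 .
\end{equation}
The upper limit on $k$ comes from $S\ll\xi$. For conformal coupling the tail falls as $k^{-12}$. For any other coupling it is a plateau,
\begin{equation}
\overline{a^3n_k}=\frac{4\zeta^2}{15\pi^2}\,\xi k_0^3 .
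\label{eq:plateau}
\end{equation}
The scale $\xi^{2/3}a_eH_e$ of Ref.~\cite{CJKM} and the scale $\xi a_eH_e$ of Refs.~\cite{Ema,Babichev} are thus the two ends of one plateau. They are well separated only when $\xi^{1/3}$ is large. For $k\gg\xi k_0$ even the first spike is adiabatic, and the spectrum decays exponentially.

Three of these laws differ from the descriptions in Ref.~\cite{CJKM}, where the peak height is linear in $\xi$ and in $m$, and the tail falls as $k^{-3/2}$. Over the range $10\le\xi\le200$ used there, our extra factor $\xi^{1/3}$ varies by only $2.7$. Measuring it at the benchmark requires a resolution $\Delta k/k\lesssim10^{-3}$. We find no asymptotic regime with a linear mass dependence or a $k^{-3/2}$ tail, and we have not identified the origin of those two differences.

\section{Total Yield and Late Time Relics}
\label{sec:relics}

The core of each peak holds $O(\xi^{2/3}k_0^3)$ particles per comoving volume, so the leading total comes from Eq.~\eqref{eq:cont}. Change variables from $k$ to the time of resonance using Eq.~\eqref{eq:K}. The Jacobian cancels the denominator and leaves
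\begin{equation}
a^3n=\frac1{2\pi}\int dN\,b^3H\sum_{j\omega>m}j^2\omega^2C_j^2\,v_j,\qquad v_j=\sqrt{1-\frac{m^2}{j^2\omega^2}} .
\end{equation}
This is the integrated golden-rule rate. With Eqs.~\eqref{eq:orbit} and \eqref{eq:b} it becomes
\begin{equation}
a^3n=\xi k_0^3\,Y,\qquad
Y=\frac16\int_0^{O(\xi)}\frac{P\,dS}{Q^2S^{3/2}}\sum_{j\omega>m}\left(\mu^2+\frac{2\zeta j^2\omega^2}{M^2}\right)^2x_j^2\,v_j .
\label{eq:Y}
\end{equation}
There are three limits with closed forms.

For a \emph{light conformal} field, the integral is dominated by $S$ near the thresholds $S_0=4\mu^2/(\pi cj^2)$. Using $\int_{S_0}^\infty dS\,S^{-3/2}\sqrt{1-S_0/S}=\pi/(2\sqrt{S_0})$ gives
\begin{equation}
Y\simeq\frac{3\pi c}{32}\,\mu^3\sum_{j\geq1}j\,x_j(0)^2=8.44\times10^{-3}\,\mu^3\qquad(\zeta=0,\ \mu\ll1).
\label{eq:Ylight}
\end{equation}

The other two limits are dominated by $j,S\gg1$. There $P/(Q^2S^{3/2})=8/(\pi S^2)$, and Eq.~\eqref{eq:f} gives $\int dS\,S^{-2}f^2(j/S)=\pi/(15j)$. Hence
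\begin{equation}
Y\simeq\frac{4}{45\pi^2}\int_{\max(1,\mu)}^{O(\xi)}\frac{dj}{j}\left(\zeta+\frac{\mu^2}{2j^2}\right)^2\sqrt{1-\frac{\mu^2}{j^2}} .
\end{equation}
For a \emph{heavy conformal} field the integral equals $\frac18B(2,\frac32)=\frac1{30}$, and the mass drops out:
\begin{equation}
Y\simeq\frac{2}{675\pi^2}=3.0\times10^{-4}\qquad(\zeta=0,\ 1\ll\mu\ll\xi).
\label{eq:Yheavy}
\end{equation}
For a \emph{nonconformal} field the integral is logarithmic:
\begin{equation}
Y=\frac{4\zeta^2}{45\pi^2}\left[\ln\frac{\xi}{\max(1,\mu)}+O(1)\right]\qquad(\zeta\ne0,\ \mu\ll\xi).
\label{eq:Ylog}
\end{equation}
We have not computed the $O(1)$ term, which matters at moderate $\xi$.

These results can be checked one spike at a time. By Eqs.~\eqref{eq:born} and \eqref{eq:spikeFT}, a single zero crossing at Hubble rate $H$ produces
\begin{equation}
|\beta_k|=\left|\zeta+\frac{m^2}{2E^2}\right|\frac HE\,f\!\left(\frac{E}{12\xi H}\right),\qquad E\gg M .
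\label{eq:single}
\end{equation}
For $\zeta\neq0$ and $m\ll\xi H$, this integrates to $\Delta n=2\zeta^2\xi H^3/5\pi$. In the matter-like stage the $\ell$th crossing has $H\simeq2M/(3\pi\ell)$ and $b^3H^2=k_0^3/3M$. It therefore adds $4\zeta^2/(45\pi^2\ell)$ to $Y$, and the sum up to $\ell\sim\xi$ reproduces Eq.~\eqref{eq:Ylog}.

For $\zeta=0$ and $M\ll m\ll\xi H$, Eq.~\eqref{eq:single} gives $\Delta n=mH^2/128\pi$. This agrees with the first-spike result of Ref.~\cite{Babichev}, whose normalization corresponds to $H=\sqrt\lambda/12\xi$. That work dropped later spikes because their phases are uncorrelated. However, uncorrelated amplitudes still add in quadrature. Since $b^3H^2$ is constant, each spike adds the same comoving number until $\xi H$ falls to $O(m)$. With the values in App.~\ref{app:match},
\begin{equation}
\frac{n_{\rm total}}{n_{\rm first\ spike}}\simeq0.41\,\frac{\xi}{\mu}\simeq1.1\,\frac{\xi H_e}{m}.
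\end{equation}

To obtain a relic density, assume that the condensate reaches the quartic stage. Assume also that its energy then redshifts as radiation until it thermalizes with $g_*=106.75$, with no later entropy release. In the quartic stage Eq.~\eqref{eq:omJ} gives $J=4\varpi\rho^{3/4}/(3\pi\lambda^{1/4})$, and Eq.~\eqref{eq:Y} reads $n=\xi M^2YJ$. The entropy density after thermalization is $s_{\rm th}=\frac43(\pi^2g_*/30)^{1/4}\rho^{3/4}$. With the CMB normalization $\xi=5\times10^4\sqrt\lambda$~\cite{Bezrukov},
\begin{equation}
\frac{n}{s_{\rm th}}=\frac\varpi\pi\left(\frac{30}{\pi^2g_*\lambda}\right)^{1/4}\xi M^2Y\simeq1.0\times10^{-8}\sqrt\xi\;Y .
\end{equation}
Both $k_0$ and the reheating temperature have cancelled. The observed dark matter has $mn/s_{\rm th}=4.4\times10^{-10}$~GeV, so a stable spectator contributes
\begin{equation}
\frac{\Omega_\chi h^2}{0.12}\simeq23\,\sqrt\xi\;Y\,\frac{m}{\rm GeV}.
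\end{equation}

Long-wavelength modes only add to this. A stable, free, nonconformal scalar with $\mu\ll\xi$ is therefore overproduced unless
\begin{equation}
m\lesssim\frac{4.7\ {\rm GeV}}{\zeta^2\sqrt\xi\,\left[\ln\xi+O(1)\right]} .
\end{equation}
Alternatively, the dark matter may come from the decay $\chi\to\chi'\chi'$~\cite{Babichev,CJKM}. For a heavy conformal parent, Eq.~\eqref{eq:Yheavy} fixes $m_{\chi'}\simeq70\,{\rm GeV}/\sqrt\xi$, whatever the parent mass. This requires a decay early enough that $\chi$ never dominates and the daughters have time to cool.

\section{Discussion}
\label{sec:disc}

We have obtained the short-wavelength spectrum of CGPP in Higgs inflation at leading order in $1/\xi$. It consists of a continuum proportional to $\xi$ and a series of Airy caustics proportional to $\xi^{4/3}$. For nonconformal coupling the continuum extends into a plateau, which raises the total to $\xi\ln\xi$. The predicted peak position agrees with the numerical benchmark, and the single-spike limit agrees with earlier analytic work. The heights in Eq.~\eqref{eq:heights} and the missing second peak at $m\simeq1.5H_e$ remain to be tested numerically.

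The main physical limitation, shared with Ref.~\cite{CJKM}, is the assumption of a coherent condensate. The first caustic of a light spectator forms after about $\omega/2\pi H\simeq0.8\,\xi/\sqrt\mu$ oscillations. In a pure quartic potential, self-resonance amplifies inflaton fluctuations by about $e^{0.27}$ per oscillation~\cite{GKLS}. As a rough estimate, the sharp peaks of a singlet inflaton should then survive only for $\xi$ up to a few tens. For the Standard Model Higgs with $\xi\gtrsim100$, preheating can end within three e-folds~\cite{SvdV}, before these caustics form.

Because our formulas are local in $S$, they show which results survive. If coherence is lost at amplitude $S_d$, the production up to that time is Eq.~\eqref{eq:Y} with lower limit $S_d$. The $j$th peak requires $S_d<S_j$, and Eq.~\eqref{eq:Ylight} requires $S_d\ll\mu^2$. Equations~\eqref{eq:Yheavy} and \eqref{eq:Ylog} are more robust, since they arise in the matter-like stage. The first needs only $S_d\ll\mu$. In the second, $\max(1,\mu)$ is replaced by $\max(1,\mu,S_d)$.

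A second limitation is that the earliest spikes exceed the cutoff $M_{\rm Pl}/\xi$ when $\xi\gtrsim500$~\cite{Babichev}. A UV completion may then change the upper end of the logarithm. The leading peaks involve only energies of order $M$ or less.

The positions $k_j$ follow from kinematics alone, so we expect caustics at the same wavenumbers for massive fermions and vectors. It would be worthwhile to compute their strengths, and to follow the peaks through fragmentation on the lattice.

\appendix

\section{Matching to the End of Inflation}
\label{app:match}

Take $\xi\to\infty$ at fixed $F>1$. The Jordan-frame kinetic term of $\phi$ then drops out, and the dynamics is that of $R^2$ inflation~\cite{Starobinsky}. Let $H_J$ be the Jordan-frame Hubble rate and $\varepsilon=-d\ln H_J/d\ln a$. The Friedmann and field equations are
\begin{equation}
H_J^2\left(F+\frac{dF}{d\ln a}\right)=\frac{M^2}{4}(F-1)^2,\qquad M^2(F-1)=2H_J^2(2-\varepsilon).
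\label{eq:JF}
\end{equation}
Defining $q$ by $H_J^2=M^2/[2\varepsilon(q+3)]$, these become
\begin{equation}
\frac{d\varepsilon}{d\ln a}=\varepsilon\left(q+\tfrac32\varepsilon\right),\qquad
\frac{dq}{d\ln a}=(q+3)\left(\tfrac12\varepsilon-q\right).
\end{equation}
The inflationary attractor leaves the origin along $q=\varepsilon/2$. Inflation ends at $\varepsilon=1$. The first zero of $\phi$ is at $\varepsilon=2$, where $F=1$ and Eq.~\eqref{eq:JF} gives $dF/d\ln a=-1$. There $b_1=a$, and the Einstein-frame rate is $H_1=H_J/2$.

The attractor can be trapped between straight lines. On the line $q=A+B\varepsilon$ one has $d(q-A-B\varepsilon)/d\ln a=-D$, where
\begin{equation}
D=B(2B+1)\varepsilon^2+\left[2AB-(A+3)(\tfrac12-B)\right]\varepsilon+A(A+3).
\end{equation}
For $(A,B)=(0.112,\frac14)$ the discriminant is negative. Thus $D>0$, and the attractor stays below this line. For $(0,\frac13)$ we have $D\le0$ on $[0,0.9]$, and for $(\frac1{10},\frac29)$ we have $D<0$ on $[0.9,2]$. These two lines meet at $\varepsilon=0.9$, and the attractor stays above each on its interval. Hence
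\begin{equation}
0.1+\tfrac29\varepsilon\le q\le0.112+\tfrac14\varepsilon\qquad(1\le\varepsilon\le2).
\end{equation}
Evaluating at the endpoints, and using $\ln(b_1/a_e)=\int_1^2d\varepsilon/[\varepsilon(q+\frac32\varepsilon)]$, gives
\begin{equation}
0.3856<\frac{H_e}{M}<0.3880,\qquad 0.1315<\frac{H_1}{M}<0.1328,\qquad 0.2726<\ln\frac{b_1}{a_e}<0.2783 .
\end{equation}

In the same limit, Eq.~\eqref{eq:rho} reads $\rho=\frac34[\dot w^2/(1-w)^2+M^2w^2]$ with $w=1-1/F$. Its action variable is
\begin{equation}
J=\frac{3H^2}{M}\,g\!\left(\frac{2H}{M}\right),\qquad
g(y)=\frac4\pi\int_0^1\frac{\sqrt{1-x^2}}{1-yx}\,dx=1+\frac{4y}{3\pi}+\frac{y^2}{4}+\frac{8y^3}{15\pi}+\frac{y^4}{8}+\dots
\end{equation}
At the first zero $g\simeq1.134$, and the bounds above give
\begin{equation}
1.31<\frac{(M^2b_1^3J_1)^{1/3}}{a_eH_e}<1.35 .
\end{equation}

It remains to estimate the later drift of $b^3J$. Regarding $J$ as a function of $\rho$, one has $d\ln(b^3J)/dt=3H(1-T/\langle T\rangle)$. Expand the change between two successive zeros in powers of the friction, at fixed turning point. Time reversal flips the sign of the friction and exchanges the two zeros, so only odd powers occur. The linear term averages to zero. Each interval therefore contributes $O(H^3/M^3)$, and the sum is $O(H_1^2/M^2)$. This is about $2\%$ in $k_0^3$, or below $1\%$ in $k_0$, and we arrive at Eq.~\eqref{eq:match}. Restoring the $1/s$ term in Eq.~\eqref{eq:rho} gives relative corrections $O(\xi^{-1}\ln\xi)$.

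\section{Fourier Coefficients of the Orbit}
\label{app:fourier}

For $S\to0$ the orbit is $x={\rm cn}^2$, with modulus $1/\sqrt2$, quarter period $\varpi/\sqrt2$ and nome $e^{-\pi}$. The standard Fourier series of ${\rm sn}^2$ (Ref.~\cite{DLMF}, \S22.11) gives
\begin{equation}
x_0=c,\qquad x_j=\frac{2\pi c\,j}{\sinh j\pi}=0.24861,\ 0.02145,\ 0.00139,\ \dots
\end{equation}
As a check, $x_0+2\sum_{j\geq1}x_j=1$.

For $S\gg1$ the orbit is $x=|\cos\theta|$, with its cusps rounded where $s\sim1$. Near a cusp, Eq.~\eqref{eq:rho} gives $\dot s^2=V^2s/(1+s)$ with $V=12\xi H=MS$. Since $F\simeq1$ there, this form with $V=12\xi H$ also holds at the earliest crossings. It is the equation of a head-on repulsive Coulomb collision, whose Fourier transform is familiar from bremsstrahlung~\cite{LL}. The solution is
\begin{equation}
s=\tfrac12(\cosh y-1),\qquad 2Vt=y+\sinh y .
\end{equation}
We use $\int_{-\infty}^\infty dy\,e^{-i(\nu y+p\sinh y)}=2e^{-\pi\nu/2}K_{i\nu}(p)$ (Ref.~\cite{DLMF}, \S10.32) and differentiate it with respect to $p$. One integration by parts, with the usual convergence factor, gives
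\begin{equation}
\int dt\,\ddot s\,e^{-2i\nu Vt}=i\nu V\int dy\,\sinh y\;e^{-i\nu(y+\sinh y)}=2Vf(\nu),
\label{eq:spikeFT}
\end{equation}
with $f$ as in Eq.~\eqref{eq:f}. There is one spike per period $\pi/M$. Hence $4j^2M^2S|x_j|=(M/\pi)\,2Vf(j/S)$ for $j\gg1$, which is the first relation in Eq.~\eqref{eq:f}.

Finally, $\ddot s=V^2/[2(1+s)^2]$, so Parseval's identity gives
\begin{equation}
\frac{8V^3}{\pi}\int_0^\infty f^2d\nu=\int\ddot s^2dt=\frac{V^3}{2}\int_0^\infty\frac{ds}{\sqrt s\,(1+s)^{7/2}}=\frac{8V^3}{15}.
\end{equation}
This is the last relation in Eq.~\eqref{eq:f}.

\section{Size of the Neglected Terms}
\label{app:err}

Throughout this appendix $k\sim k_*$, with $\mu$ and $\zeta$ fixed.

\subsection{Other harmonics}

At a caustic, any other fixed harmonic generically contributes $O(\xi^{-1/2})$ to $\beta_k$, by Eq.~\eqref{eq:cont}. The sum over large $j$ needs more care. Its late roots have $S\ll1$ and exponentially small $x_j$. Its early roots have $S\sim j^{3/2}$ and $C_j=O(1/j)$, so each contributes $O(\xi^{-1/2}j^{-3/4})$. The sum of squares converges, and the typical total is $O(\xi^{-1/2})$.

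To allow for aligned phases, split the time integral smoothly at the $\ell_0$th crossing, where $S\sim\xi/\ell_0$. By Eq.~\eqref{eq:single}, each earlier crossing contributes $O(bH/k)=O(\xi^{-2/3}\ell^{-1/3})$. Their sum is $O(\xi^{-2/3}\ell_0^{2/3})$. The later stationary points have $j\lesssim(\xi/\ell_0)^{2/3}$, and their sum is $O(\xi^{-1/3}\ell_0^{-1/6})$. Choosing $\ell_0\sim\xi^{2/5}$ makes both $O(\xi^{-2/5})$, which is smaller than the caustic amplitude $\xi^{-1/3}$.

\subsection{Higher orders}

Expand $\chi_k$ in the functions $e^{\mp i\int E\,dt}/\sqrt{2bE}$. Include their $O(b^2H^2)$ WKB defect in $\delta$, together with the terms dropped in Eq.~\eqref{eq:delta}. Variation of constants, followed by a rephasing that removes the diagonal terms, gives the exact system
\begin{equation}
\beta'=\Gamma\alpha,\qquad \alpha'=\Gamma^*\beta,\qquad
\Gamma=\frac{i\delta}{2bE}\exp\left[-2i\int\left(bE+\frac{\delta}{2bE}\right)d\eta\right],
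\end{equation}
with $\alpha=1$ and $\beta=0$ initially. Let $I(\eta)=\int^\eta\Gamma$, $I_m=\sup|I|$ and $L=\int|\Gamma|\,d\eta$. Integration by parts gives
\begin{equation}
\beta(\eta)-I(\eta)=\int^\eta d\tilde\eta\,\left[I(\eta)-I(\tilde\eta)\right]\Gamma^*(\tilde\eta)\,\beta(\tilde\eta).
\end{equation}
Whenever $2LI_m<1$, it follows that
\begin{equation}
|\beta-I|\le\frac{2LI_m^2}{1-2LI_m}.
\end{equation}

Follow the mode down to any fixed small $S$. Then $L\simeq\int dN\,\langle|2m^2x-\zeta\ddot x|\rangle/(2ME)$ is $O(1)$, since at early times the integrand is proportional to $b/k$. The stationary-phase estimates give $I_m=O(\xi^{-1/3})$. Higher orders therefore change $\beta_k$ by $O(\xi^{-2/3})$. At still smaller $S$ only exponentially weak harmonics can resonate, and the evolution is adiabatic.

The extra phase in $\Gamma$ has an oscillating part of size $O(H/E)$, which is negligible. Its smooth part is $O(1)$, as is the phase due to the $1/\xi$ corrections to $\omega$. These shift $k_j$ by a relative amount $O(1/\xi)$, which is less than the line width. The slope of the amplitude and the quartic term in the phase correct Eq.~\eqref{eq:betapeak} at relative order $\Lambda_j^{-1/3}$.

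\begin{thebibliography}{99}
\bibitem{Salopek} D.~S.~Salopek, J.~R.~Bond and J.~M.~Bardeen, Phys.\ Rev.\ D {\bf 40} (1989) 1753.
\bibitem{Bezrukov} F.~Bezrukov and M.~Shaposhnikov, arXiv:0710.3755.
\bibitem{BGS} F.~Bezrukov, D.~Gorbunov and M.~Shaposhnikov, arXiv:0812.3622.
\bibitem{GFR} J.~Garc\'ia-Bellido, D.~G.~Figueroa and J.~Rubio, arXiv:0812.4624.
\bibitem{DeCross} M.~P.~DeCross, D.~I.~Kaiser, A.~Prabhu, C.~Prescod-Weinstein and E.~I.~Sfakianakis, arXiv:1510.08553.
\bibitem{Ema} Y.~Ema, R.~Jinno, K.~Mukaida and K.~Nakayama, \emph{Violent Preheating in Inflation with Nonminimal Coupling}, arXiv:1609.05209.
\bibitem{KolbLong} E.~W.~Kolb and A.~J.~Long, arXiv:2312.09042.
\bibitem{Babichev} E.~Babichev, D.~Gorbunov, S.~Ramazanov and L.~Reverberi, \emph{Gravitational reheating and superheavy Dark Matter creation after inflation with non-minimal coupling}, arXiv:2006.02225.
\bibitem{CJKM} T.~Chowdhury, L.~Jenks, E.~W.~Kolb and E.~McDonough, \emph{Higgs Inflation: Particle Factory}, arXiv:2510.24651.
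\bibitem{KVW} E.~W.~Kolb, S.~Verner and J.~Wang, arXiv:2606.25015.
\bibitem{Samanta} A.~Samanta, R.~Mondal and T.~Modak, arXiv:2610.38397.
\bibitem{Ito} K.~Ito, Y.~Mikura and S.~Yokoyama, arXiv:2609.32202.
\bibitem{BassoChung} E.~E.~Basso and D.~J.~H.~Chung, \emph{Computation of Gravitational Particle Production Using Adiabatic Invariants}, arXiv:2108.01653.
\bibitem{EmaOsc} Y.~Ema, R.~Jinno, K.~Mukaida and K.~Nakayama, arXiv:1604.08898.
\bibitem{CKL} D.~J.~H.~Chung, E.~W.~Kolb and A.~J.~Long, arXiv:1812.00211.
\bibitem{Kaneta} K.~Kaneta, S.~M.~Lee and K.~Oda, arXiv:2206.10929.
\bibitem{BCKL} E.~Basso, D.~J.~H.~Chung, E.~W.~Kolb and A.~J.~Long, arXiv:2209.01713.
\bibitem{WXZ} C.~Wang, Y.~Xu and W.~Zhao, arXiv:2604.12687.
\bibitem{CFU} C.~Chester, B.~Friedman and F.~Ursell, Proc.\ Cambridge Philos.\ Soc.\ {\bf 53} (1957) 599.
\bibitem{GKLS} P.~B.~Greene, L.~Kofman, A.~Linde and A.~A.~Starobinsky, arXiv:hep-ph/9705347.
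\bibitem{SvdV} E.~I.~Sfakianakis and J.~van de Vis, arXiv:1810.01304.
\bibitem{Starobinsky} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91} (1980) 99.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{The Classical Theory of Fields}, \S70.
\end{thebibliography}

\end{document}
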